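\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsthm, amsfonts, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
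\newcommand{\scC}{\mathscr{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ov}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}
\title{The torsion subgroup of $J_0(N)$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field of degree $d$, and let $\scC(N)_K\subseteq J_0(N)(K)$ be the group of classes of $K$-rational cuspidal divisors on $X_0(N)$. We prove that $\scC(N)_K$ and $J_0(N)(K)_\tor$ have the same $p$-primary subgroup for every level $N$ and every prime $p>d+1$, and that a single positive integer of size $O(d^2)$ annihilates $J_0(N)(K)_\tor/\scC(N)_K$ for all $N$. Both bounds are best possible: for $K=\Q(\mu_\ell)$ with $\ell$ an odd prime, the least such integer is $d(d+1)$. When $K$ is Galois over $\Q$, we also determine the odd primes at which the two groups agree for all $N$, and the fields for which they are equal for all $N$.
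\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a positive integer $N$, we write $J_0(N)$ for the Jacobian of the modular curve $X_0(N)$ over $\Q$. The differences of the cusps generate the \textit{cuspidal subgroup} $\scC_N\subseteq J_0(N)(\ov\Q)$, which is finite by the theorem of Manin \cite{Ma72} and Drinfeld \cite{Dr73}. For a number field $K$, let $\scC(N)_K$ be the group of classes of degree $0$ divisors which are supported on the cusps and fixed by $\Gal(\ov\Q/K)$. Thus
\[
\scC(N)_K\subseteq \scC_N\cap J_0(N)(K)\subseteq J_0(N)(K)_\tor ,
\]
and $\scC(N):=\scC(N)_\Q$ is the rational cuspidal divisor class group. We ask how far apart the two outer groups can be as $N$ varies. Our starting point is the following result \cite[Th.~1.4]{Yoo}.

\begin{theorem}[Yoo]
Let $p$ be an odd prime with $p^2\nmid N$. If $p=3$ divides $N$, assume that $N$ has a prime divisor congruent to $-1$ modulo $3$. Then $\scC(N)[p^\infty]=J_0(N)(\Q)_\tor[p^\infty]$.
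\end{theorem}

The case of prime level is Ogg's conjecture, proved by Mazur \cite{M77}. Prime power levels were studied by Lorenzini \cite{Lo95} and Ling \cite{Li97}, and squarefree levels by Ohta \cite{Oh14} and Ribet--Wake \cite{RW22}. Very recently Najman, Nie, Wei, Zhu and Zou removed all the assumptions \cite[Th.~1.1]{NNWZZ}. (They report that a proof has also been announced by Laurent.)

\begin{theorem}[Najman--Nie--Wei--Zhu--Zou]\label{thm: Q}
We have $\scC(N)=J_0(N)(\Q)_\tor$ for every $N$.
\end{theorem}

Less is known over larger fields. The closest results of which we are aware are these.
\begin{enumerate}
\item Ren proved that $\scC_N$ is the whole torsion subgroup of $J_0(N)$ over the field $\Q(\scC_N)$ away from the primes dividing $6N\varphi(N_0)$, where $N_0^2$ is the largest square dividing $N$ (see \cite[Sec.~1]{NNWZZ}).
\item Lupoian proved a result of the same kind for the curves between $X_1(N)$ and $X_0(N)$ with $N$ prime \cite[Th.~1.1.1]{Lu26}.
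\item If $M$ divides $N$, the torsion of $J_1(N)$ over $\Q(\mu_M)$ is cuspidal away from $M\varphi(M)$ \cite[Th.~1.7]{NNWZZ}.
\item Non-cuspidal torsion points do occur. The Shimura subgroup provides some over fields with enough roots of unity \cite[Ch.~II, \S 11]{M77}. For a prime $p\equiv 7 \pmod 8$, there is one of order $2$ on $J_0(2p)$ over $\Q(\sqrt{-p})$ \cite[Th.~17.1]{NNWZZ}.
\end{enumerate}

We treat all number fields, all levels and all primes together. Let $E(K)$ be the least positive integer such that
\[
E(K)\cdot J_0(N)(K)_\tor\subseteq \scC(N)_K\qquad\text{for every } N\ge1 .
\]
Its existence is part of our main theorem.

\begin{theorem}\label{thm: main}
Let $K$ be a number field of degree $d$.
\begin{enumerate}
\item For every positive integer $N$ and every prime $p>d+1$, we have
\begin{equation}\label{eqn: p-part}
\scC(N)_K[p^\infty]=J_0(N)(K)_\tor[p^\infty].
\end{equation}
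\item The integer $E(K)$ exists, and $E(K)\le c\,d^2$ for an absolute constant $c$.
\item If $K=\Q(\mu_\ell)$ for an odd prime $\ell$, so that $\ell=d+1$, then $E(K)=d(d+1)$.
\end{enumerate}
\end{theorem}

By (3), neither the range of primes in (1) nor the order of magnitude in (2) can be improved. For Galois fields we can say more.

\begin{theorem}\label{thm: Galois}
Let $K$ be a finite Galois extension of $\Q$. Let $w$ be the number of roots of unity in $K$, and let $e$ be the exponent of the abelianization of $\Gal(K/\Q)$.
\begin{enumerate}
\item The integer $E(K)$ is a multiple of $\lcm(e,w/2)$ and a divisor of $ew^2$. In particular, for an odd prime $p$, the equality \eqref{eqn: p-part} holds for all $N$ if and only if $p\nmid ew$.
\item If $K$ is abelian, then $E(K)$ divides $ew$. If moreover $K$ is unramified at $2$ or $4\mid e$, then it divides $ew/2$.
\item If $[K:\Q]$ is odd, then $E(K)=e$.
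\item We have $\scC(N)_K=J_0(N)(K)_\tor$ for all $N$ if and only if $\Gal(K/\Q)$ is perfect and has no quotient isomorphic to $\SL_2(\F_{2^r})$ with $r\ge2$.
\end{enumerate}
\end{theorem}

A few comments are in order.
\begin{enumerate}[(a)]
\item The upper bounds are proved modulo the smaller group $\scC(N)_K$, and the lower bounds modulo the larger group $\scC_N$. So both theorems remain true if $\scC(N)_K$ is replaced by $\scC_N\cap J_0(N)(K)$.

\item The factor $w/2$ in the lower bound comes from the Shimura subgroup. The factor $e$ does not: over \textit{every} cyclic field of degree $e$, real or not, we construct a torsion point whose order modulo the cuspidal subgroup is $e$. We use products of Siegel units with discrete logarithms as exponents, in the spirit of Kolyvagin's derivatives and of the work of Merel \cite{Me96} and Lecouturier \cite{Le21}.

\item Like \cite{NNWZZ}, we study a torsion point through a product expansion at $\infty$, by means of the Eichler--Shimura relation and the unbounded denominators theorem \cite{CDT}. Over $\Q$, the class $\kappa(x)$ of Section \ref{sec: roots} is essentially what is called a pattern in \cite{NNWZZ}, and Lemmas \ref{lem: good primes} and \ref{lem: vanishing} have counterparts there. The main new ingredients are a Steinberg relation satisfied by the exponents of the product at each ramified prime (Proposition \ref{prop: Steinberg}), and an inequality for Galois orbits which handles all primes simultaneously (Proposition \ref{prop: orbits}).

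\item We use Theorem \ref{thm: Q} and do not reprove it. In the upper bounds it only serves to remove a factor $24$, so Theorem \ref{thm: main}(2) is independent of it.
\end{enumerate}

The paper is organized as follows. Section \ref{sec: roots} shows that a root of a modular function is determined by an integral power series, and Section \ref{sec: products} attaches to this series a locally constant function. Section \ref{sec: abelian} proves the upper bound for abelian fields, and Section \ref{sec: lower} proves the lower bound. Section \ref{sec: orbits} passes from abelian fields to arbitrary ones. The two theorems are deduced in Section \ref{sec: proof}.

\subsection{Notation}
The letters $p$ and $\ell$ denote primes, $\varphi$ is Euler's function, and $\cH$ is the upper half plane. We put $\be(z)=\exp(2\pi iz)$ and $q^r=\be(r\tau)$, and
\[
u(y)=\mat1y01,\qquad \ov u(y)=\mat10y1,\qquad (V_mf)(\tau)=f(m\tau).
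\]
For $a\in\widehat\Z^\times$, let $\sigma_a\in\Gal(\Q^\ab/\Q)$ be the automorphism raising roots of unity to the $a$th power. On a field unramified at $p$, we write $\sigma_p$ for the Frobenius automorphism.

For a number field $K$ of degree $d$, we put
\[
K_0=K\cap\Q^\ab,\qquad d_0=[K_0:\Q],\qquad d_1=[K:K_0].
\]
We let $e$ be the exponent of $\Gal(K_0/\Q)$, and $w$ the number of roots of unity in $K$.

\section{Roots of modular functions}\label{sec: roots}
Let $\cF_M$ be the field of modular functions for $\Gamma(M)$ with Fourier coefficients in $\Q(\mu_M)$, and let $\cF=\bigcup_M\cF_M$. We use the following classical facts \cite[Th.~3.52 and Ch.~6]{Sh71}.
\begin{itemize}
\item We have $\Gal(\cF/\Q(j))=\GL_2(\widehat\Z)/\{\pm1\}$, where $\SL_2(\Z)$ acts by composition and $\mat100a$ acts as $\sigma_a$ on the coefficients.
\item The field $\cF$ is stable under $\GL_2(\Q)^+$.
\item The finite values of elements of $\cF$ at an imaginary quadratic point $\tau_0$ are abelian over $\Q(\tau_0)$.
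\item Elements of $\cF$ which are holomorphic on $\cH$ have bounded denominators.
\end{itemize}
The converse of the last fact is a theorem of Calegari, Dimitrov and Tang \cite[Th.~1.0.1 and Rem.~6.3.1]{CDT}.

\begin{theorem}\label{thm: CDT}
Let $f$ be a modular function for a subgroup of finite index in $\SL_2(\Z)$, holomorphic on $\cH$ and meromorphic at the cusps. If its Fourier coefficients at $\infty$ lie in a number field and have bounded denominators, then $f$ is invariant under a congruence subgroup.
\end{theorem}

Let $\cM$ be the group of functions $F\eta^k$ modulo constants, where $F\in\cF^\times$, $k\in\Z$, and $\eta$ is Dedekind's function. It is torsion-free. Since $V_m\eta/\eta\in\cF$, the group $\GL_2(\Q)^+$ acts on $\cM$: an element $\gamma$ sends $f$ to $f\circ\gamma^{-1}$ divided by the automorphy factor. The $\sigma_a$ act as well. We define
\[
\cX:=\{f\otimes\tfrac1n\in\cM\otimes\Q/\Z \;:\; n\mid \mathrm{ord}_\tau f\ \text{ for all }\tau\in\cH\}.
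\]
We say that $F\eta^k\otimes\frac1n$ has \textit{weight zero} if $n\mid k$. Tensor products are written additively.

Let $\Lambda$ be the union over $M$ of the multiplicative groups $1+q^{1/M}\Z[\mu_M][[q^{1/M}]]$. It is torsion-free, and each of these groups is saturated in it. The $\sigma_a$ and the substitutions $\tau\mapsto a\tau+b$, with $a,b\in\Q$ and $a>0$, act on $\Lambda$.

\begin{lemma}\label{lem: kappa}
Let $L$ be a cyclotomic field, $t=q^{1/M}$, and $A=\cO_L[[t]]\otimes\Q$. Let $f\otimes\frac1n\in\cX$, and suppose that $f$ lies in the fraction field of $A$. Then
\[
f=c\,t^a\,U\,R^n\qquad\text{with } c\in L^\times,\ a\in\Z,\ U\in1+t\cO_L[[t]],\ R\in \mathrm{Frac}(A)^\times,
\]
and $U$ is unique up to $n$th powers in $1+t\cO_L[[t]]$.
\end{lemma}
\begin{proof}
The ring $\cO_L[[t]]$ is regular of dimension $2$, each of its maximal ideals contains a rational prime, and its Picard group is that of $\cO_L$. Hence $A$ is a principal ideal domain. A unit $z$ of $A$ generates a fractional ideal of $\cO_L[[t]]$ coming from $\cO_L$, which must be generated by $z(0)$. Therefore $A^\times=L^\times\times(1+t\cO_L[[t]])$, and this gives the uniqueness.

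For the existence, we need $f$ to generate the $n$th power of a fractional ideal of $A[1/t]$. Enlarging $L$ and $M$ replaces $A[1/t]$ by a finite \'etale extension, in which $\eta$ becomes a unit. So we may assume that $f\in\cF_M$, with $M\ge3$ and $L=\Q(\mu_M)$. The elements of $\cF_M$ which are holomorphic on $\cH$ form a Dedekind subring of $A[1/t]$. In this subring, $f$ generates the $n$th power of a fractional ideal by assumption.
\end{proof}

Setting $\kappa(f\otimes\frac1n)=U\otimes\frac1n$, we obtain a homomorphism
\[
\kappa:\cX\longrightarrow\Lambda\otimes\Q/\Z .
\]
By uniqueness, it commutes with the $\sigma_a$ and with the substitutions $\tau\mapsto a\tau+b$.

\begin{proposition}\label{prop: injective}
The map $\kappa$ is injective.
\end{proposition}
\begin{proof}
First let $x=F\otimes\frac1n$ with $F\in\cF^\times$, and suppose that $\kappa(x)=0$. Multiplying $F$ by the $n$th power of a polynomial in $j$, we may assume that it is holomorphic on $\cH$. After scaling $F$ and enlarging $A$, we have $F=R^n$ with $R\in\mathrm{Frac}(A)$. Then $R\in A[1/t]$, because this ring is integrally closed. Now $R$ is the expansion of a holomorphic $n$th root of $F$ on $\cH$, and this root is invariant under a subgroup of finite index. By Theorem \ref{thm: CDT} it lies in $\cF$, so $x=0$. Thus $\kappa$ is injective on the elements of weight zero.

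If $\kappa$ is not injective, then its kernel therefore contains an element $x=F\eta\otimes\frac1p$. For $y\in\Q$, the element $u(y)x-x$ has weight zero and lies in the kernel, so it vanishes. Hence $x$ is fixed by $u(\Q)$ and by a congruence subgroup, and these generate $\SL_2(\Q)$. Put $f=F^2\eta^2$. For $\gamma=\mat abc{d}\in\SL_2(\Q)$, the function
\[
J_\gamma(\tau):=\frac{f(\gamma\tau)}{(c\tau+d)f(\tau)}\in\cF
\]
is then a constant $c_\gamma$ times a $2p$th power in $\cF$. By the cocycle relation, $\gamma\mapsto c_\gamma$ is a homomorphism to $(\Q^\ab)^\times$ modulo $2p$th powers. It is trivial, as $\SL_2(\Q)$ is perfect. So every $J_\gamma$ is a $2p$th power in $\cF$.

Choose an imaginary quadratic point $\tau_0$, not a zero or pole of $F$, such that $k=\Q(\tau_0)$ has only two roots of unity. Choose $\lambda\in k$ of norm $1$ which has valuation $1$ at a split prime $\mathfrak l\nmid2p$. There is $\gamma\in\SL_2(\Q)$ fixing $\tau_0$ with $c\tau_0+d=\lambda^{-1}$. Thus $\lambda=J_\gamma(\tau_0)$ has a $2p$th root in $k^\ab$. This root generates a Galois extension of $k$ of degree $2p$, which is totally ramified at $\mathfrak l$ and contains $\mu_{2p}$. As $k(\mu_{2p})/k$ is unramified at $\mathfrak l$, we get $\mu_{2p}\subset k$, a contradiction.
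\end{proof}

Let $\cU\subset\cM\otimes\Q$ be the subspace spanned by the elements of $\cM$ having no zeros or poles on $\cH$. Such an element $f$ is a unit of some $A[1/t]$, so $f=cq^a\,U(f)$ with $U(f)\in\Lambda$. This defines a linear map $U:\cU\to\Lambda\otimes\Q$. It is injective, since $q^a$ is a modular form only when $a$ and the weight are both zero. We write $\ov g\in\cX$ for the class of $g\in\cU$. Then $\kappa(\ov g)$ is the class of $U(g)$.

\section{Product expansions}\label{sec: products}
Fix a non-empty finite set $S$ of primes. Let $\Q_S=\prod_{\ell\in S}\Q_\ell$ and $\Z_S=\prod_{\ell\in S}\Z_\ell$, and let $\Sigma\subset\Q_{>0}$ be the group generated by $S$. An \textit{$S$-number} is an integer in $\Sigma$. Let $\Lambda_S\subset\Lambda$ be the union of the groups $1+q^{1/M}\Z[\mu_M][[q^{1/M}]]$ over the $S$-numbers $M$.

Let $\cX_S\subset\cX$ consist of the elements fixed by $\Gamma(M)$ for some $S$-number $M$. By strong approximation, the action of $\SL_2(\Z[1/S])$ on $\cX_S$ extends to a smooth action of $\SL_2(\Q_S)$. For $y\in\Q_S$, the matrix $u(y)$ acts on $\cX_S$, and likewise on $\Lambda_S$, by $\tau\mapsto\tau-a$ with $a\in\Z[1/S]$ close enough to $y$.

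\subsection{The function attached to a power series}
A \textit{ball} in $\Q_\ell$ is a coset of some $\ell^k\Z_\ell$. It is the disjoint union of $\ell$ balls of the next size, its \textit{children}. For every ball, we \textit{mark} once and for all one child which does not contain $0$. A \textit{box} is a product $B=\prod_{\ell\in S}B_\ell$ of balls, and it is \textit{reduced} if no $B_\ell$ is marked.

We can write $B=m^{-1}(\beta+\Z_S)$ with unique $m=m(B)\in\Sigma$ and $\beta\in\Z[1/S]/\Z$. For a positive integer $k$ prime to $S$, put
\[
[B]_k:=1-\be(k^{-1}\beta)\,q^{km},
\]
where $k^{-1}\beta$ is taken in $\Z[1/S]/\Z$. The identity
\begin{equation}\label{eqn: distribution}
\textstyle\prod_{\zeta\in\mu_\ell}(1-\zeta X)=1-X^\ell
\end{equation}
shows that $[B]_k=\prod[B']_k$, where $B'$ runs over the boxes obtained by replacing $B_\ell$ by one of its children.

Let $M$ be an $S$-number, and fix $m$. The numbers $\be(\beta)$ attached to the reduced boxes with $m(B)=m$ and $M\beta=0$ form a $\Z$-basis of $\Z[\mu_M]$. Indeed, this ring is a tensor product of rings $\Z[\mu_{\ell^i}]$, and for $i\ge 1$ we get a basis of $\Z[\mu_{\ell^i}]$ by omitting one element from each coset of $\mu_\ell$ in $\mu_{\ell^i}$. Hence every $U\in1+q^{1/M}\Z[\mu_M][[q^{1/M}]]$ has a unique expansion
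\begin{equation}\label{eqn: expansion}
U=\prod_k\prod_B\,[B]_k^{\theta_k(B)},\qquad\theta_k(B)\in\Z,
\end{equation}
over the reduced boxes with $Mm\in\Z$ and $M\beta=0$.

For a function $f$ on $\Q_S$, let $\partial_\ell f$ be $f$ minus the function obtained from $f$ by setting the $\ell$th variable equal to $0$. Put $\partial=\prod_{\ell\in S}\partial_\ell$.

\begin{definition}
For $U\in\Lambda_S$ as in \eqref{eqn: expansion}, we define $\nu_U:\Q_S\to\Z$ by
\begin{equation}\label{eqn: nu}
\nu_U:=\sum_B\theta_1(B)\,\partial\one_B .
\end{equation}
We extend $U\mapsto \nu_U$ linearly to $\Lambda_S\otimes\Q$ and $\Lambda_S\otimes\Q/\Z$. We abbreviate $\nu_{\kappa(x)}$ to $\nu_x$, and $\nu_{U(g)}$ to $\nu_g$.
\end{definition}

The sum is finite at each point $y$, because $\partial\one_B(y)=0$ as soon as $m(B)y_\ell\in\Z_\ell$ for some $\ell$.

Formula \eqref{eqn: nu} remains valid for an expansion \eqref{eqn: expansion} in which the boxes need not be reduced. To see this, replace a marked ball by its parent minus its siblings, and repeat. The process stops, since a large ball contains $0$ and is not marked. Each step is an identity both for the $[B]_k$ and for the $\one_B$, and it does not decrease $m(B)$. In particular,
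\begin{equation}\label{eqn: equivariance}
\nu_{\sigma_aU}(y)=\nu_U(a^{-1}y),\qquad \nu_{V_mU}(y)=\nu_U(my)\quad(m\in\Sigma).
\end{equation}

\subsection{Siegel units}
For $v=(a,b)\in(\Z[1/S]/\Z)^2$, let
\[
\pi_v:=\prod_{r\in a+\Z,\ r>0}(1-\be(b)q^r)\in\Lambda_S .
\]
Let $g_v\in\cM$ be the Siegel unit if $v\ne0$, and let $g_0=\eta^2$. In $\cM$ we have \cite[Ch.~2]{KL81}
\[
U(g_v)=\pi_v\pi_{-v},\qquad g_{-v}=g_v,\qquad \gamma g_v=g_{v\gamma^{-1}}\quad(\gamma\in\SL_2(\Z)).
\]
Let $\cS$ be the group of locally constant, compactly supported functions $\Q_S^2\to\Z$. We let $\SL_2(\Q_S)$ act by $(\gamma\Phi)(v)=\Phi(v\gamma)$. If $\Phi\in\cS$ is invariant under translation by $M\Z_S^2$, we put
\begin{equation}\label{eqn: pi}
\pi(\Phi):=\prod_{r\in\Z[1/S],\ r>0}\ \ \prod_{b\in\Z[1/S]/M\Z}\bigl(1-\be(b/M)\,q^{r/M}\bigr)^{\Phi(r,b)} .
\end{equation}
By \eqref{eqn: distribution} this does not depend on $M$. For every $m\in\Sigma$, the map $\pi$ sends the characteristic function of $m(v+\Z_S^2)$ to $\pi_v$. We extend $\pi$ linearly to $\cS\otimes\Q$ and $\cS\otimes\Q/\Z$.

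\begin{lemma}\label{lem: Siegel}
Let $\Phi\in\cS\otimes\Q$.
\begin{enumerate}
\item For $m\in\Sigma$, the functions $\Phi(mv)$ and $\Phi(v)$ have the same image under $\pi$. The image of $\Phi(r,a^{-1}b)$ is $\sigma_a\pi(\Phi)$.
\item We have $\nu_{\pi(\Phi)}(y)=\sum_{m\in\Sigma}\partial\,\Phi(m,my)$, where $\partial$ acts on the variable $y$.
\item If $\Phi$ is even, then there is a unique $g(\Phi)\in\cU$ with $U(g(\Phi))=\pi(\Phi)$. The map $\Phi\mapsto\ov{g(\Phi)}\in\cX_S$ commutes with $\SL_2(\Q_S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are immediate for the characteristic functions of the sets $m(v+\Z_S^2)$, and these generate $\cS$. In (3) we take $g(\Phi)=\frac12\sum_v\Phi(Mv)\,g_v$. The map $g$ commutes with $\SL_2(\Z)$ by the transformation law of the $g_v$. It commutes with $u(\Z[1/S])$ by \eqref{eqn: pi} and the injectivity of $U$. These groups generate $\SL_2(\Z[1/S])$, which is dense in $\SL_2(\Q_S)$.
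\end{proof}

For a box $B$, let $\Phi_B(r,b)$ be $\one_B(rb)$ if $r\in\Z_S^\times$, and $0$ otherwise. This function is even. By \eqref{eqn: pi} and \eqref{eqn: distribution},
\begin{equation}\label{eqn: piB}
\pi_B:=\pi(\Phi_B)=\prod_k\,[B]_k .
\end{equation}
Note that $\pi_B$ is a power series in $q^{m(B)}$. So it is fixed by $u(y)$ whenever $m(B)y\in\Z_S$.

\section{The base case: Abelian fields}\label{sec: abelian}
In this section $K$ is abelian over $\Q$. Let $e^*=e$ if $K$ is unramified at $2$, and $e^*=\lcm(e,4)$ otherwise. In the second case $e$ is even, since the inertia group at $2$ is a $2$-group. So $e^*$ always divides $2e$. Our goal is the following.

\begin{theorem}\label{thm: abelian}
For every $N$, the group $J_0(N)(K)_\tor/\scC(N)_K$ is annihilated by $e^*w/2$.
\end{theorem}

Fix $N$, and assume that $S$ contains the primes dividing $N$ and those ramified in $K$. Put $n_\ell=\val_\ell(N)$ for $\ell\in S$. For $p\notin S$ and a power series $U$ in $q$, let
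\[
T_pU:=U(p\tau)\prod_{j=0}^{p-1}U\Bigl(\frac{\tau+j}p\Bigr).
\]

\begin{definition}
An element $x\in\cX$ is \textit{admissible} if
\begin{enumerate}
\item it is fixed by $\Gamma_0(N)$ and annihilated by an $S$-number;
\item $\kappa(x)\in(1+q\Z[\mu_M][[q]])\otimes\Q/\Z$ for some $S$-number $M$; and
\item $T_p\kappa(x)=(\sigma_p+p\sigma_p^{-1})\kappa(x)$ for all $p\notin S$.
\end{enumerate}
It is \textit{regular} if moreover $\nu_x(sy)=\nu_x(y)$ for all $y\in\Q_S$ and all $s\in\Z_S^\times\cap(1+Ny\Z_S)$.
\end{definition}

There are two sources of admissible elements. First, let $P=[D]\in J_0(N)(K)$ be annihilated by an $S$-number $n$. Since $X_0(N)$ has a rational point, we can take $D$ to be $K$-rational, and write $nD=\dv f$ with $f\in K(X_0(N))$. The element
\[
x_P:=f\otimes\tfrac1n\in\cX
\]
depends only on $P$. The map $P\mapsto x_P$ is additive and compatible with $\sigma_p$ and $T_p$. So $x_P$ is admissible by Lemma \ref{lem: kappa} and the Eichler--Shimura relation.

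Second, let $\cU_N\subset\cU$ be spanned by $\eta$ and the modular units on $X_0(N)$. By the theorem of Manin and Drinfeld, $\dim\cU_N$ is the number of cusps of $X_0(N)$. The cusps are defined over $\Q(\mu_N)$ and remain distinct modulo $p\nmid N$. So the congruence relation gives $T_p=\sigma_p+p\sigma_p^{-1}$ on cuspidal divisors, and hence on modular units modulo constants. The same identity holds for $\eta$. Thus for $g\in\cU_N$, the class $\ov g$ is admissible provided that it is annihilated by an $S$-number.

\subsection{The primes outside $S$}
\begin{lemma}\label{lem: good primes}
Let $x$ be admissible, and write $\kappa(x)=U\otimes\frac1n$ with $U\in1+q\Z[\mu_M][[q]]$ and $n$ an $S$-number. Let $\theta_1$ be as in \eqref{eqn: expansion}. Then $\kappa(x)=\bigl(\prod_B\pi_B^{\theta_1(B)}\bigr)\otimes\frac1n$.
\end{lemma}
\begin{proof}
Let $p\notin S$. The operator $T_p-V_p$ sends $1-\zeta q^r$ to $1-\zeta^pq^r$ if $p\nmid r$, and to $(1-\zeta q^{r/p})^p$ if $p\mid r$. Let $\pi_B'$ be the part of \eqref{eqn: piB} with $p\nmid k$. In additive notation we get
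\[
(T_p-V_p)\pi_B=\sigma_p\pi'_B+p\sigma_p^{-1}\pi_B,\qquad V_p\pi_B=\sigma_p(\pi_B-\pi_B').
\]
Hence $T_p\pi_B=(\sigma_p+p\sigma_p^{-1})\pi_B$. So $U':=U\big/\prod_B\pi_B^{\theta_1(B)}$ satisfies this relation modulo $n$th powers, and its expansion has no factor with $k=1$.

Suppose that $U'$ is not an $n$th power. Reducing its exponents modulo $n$, we may assume that $U'=1+\alpha q^r+\cdots$, where $\alpha\notin n\Z[\mu_M]$ and $r$ has a prime divisor $p\notin S$. Then $T_pU'=1+p\alpha q^{r/p}+\cdots$, while the conjugates of $U'$ are $1+O(q^r)$. Therefore $n$ divides $p\alpha$, a contradiction.
\end{proof}

\subsection{The primes in $S$}
Let $x$ be admissible and let $\ell\in S$. Fix $y'=(y_{\ell'})_{\ell'\ne\ell}$, and consider the function of one variable
\[
\psi:\Q_\ell\to\Q/\Z,\qquad\psi(z):=\nu_x(z,y').
\]

\begin{proposition}\label{prop: Steinberg}
For all $s\in\Z_\ell^\times$ and all $y\in\Q_\ell$ with $\val_\ell(y)\le-n_\ell$, we have
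\begin{equation}\label{eqn: Steinberg}
\psi(s(1-s)y)-\psi((1-s)y)=\psi(sy)-\psi(y).
\end{equation}
\end{proposition}
\begin{proof}
We use the matrix identity which underlies the functional equation of twisted $L$-functions. Let $\omega=\mat0y{-1/y}0\in\SL_2(\Q_\ell)$. For $t\in\Z_\ell^\times$,
\[
\omega\,u(-y/t)=u(ty)\mat t0{-1/y}{1/t},
\]
and the last matrix fixes $x$ because $1/y\in N\Z_\ell$. In the group ring of $\SL_2(\Q_S)$, put
\[
\rho_1=u(-y)-u(-y/s),\qquad\rho_2=u(y)-u(sy),\qquad \rho'=\prod_{\ell'\ne\ell}(u(y_{\ell'})-1).
\]
The cases $t=1$ and $t=s$ give $(\omega\rho_1-\rho_2)\rho'x=0$.

We now replace $x$ by a unit. In the notation of Lemma \ref{lem: good primes}, let
\[
\Phi=\frac1n\sum_{m(B)\le X}\theta_1(B)\,\Phi_B
\]
for a large $X$. This is a finite sum. If the integer $m(B)$ exceeds $X$, then it is highly divisible by some prime of $S$, and so $\pi_B$ is annihilated by $\rho_1\rho'$ and $\rho_2\rho'$. By Lemma \ref{lem: good primes} and Proposition \ref{prop: injective}, it follows that $\rho_i\rho'x=\rho_i\rho'\,\ov{g(\Phi)}$ for $i=1,2$. Hence
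\[
\Phi':=(\omega\rho_1-\rho_2)\rho'\Phi
\]
satisfies $\ov{g(\Phi')}=0$ by Lemma \ref{lem: Siegel}(3). Therefore $\nu_{\pi(\Phi')}$ takes integer values.

It remains to compute one of these values. The functions $\rho'\Phi$ and $\Phi'$ have compact support in $\prod_{\ell'\in S}(\Q_{\ell'}^2\smallsetminus\{0\})$, so the sums over $\Sigma$ below are finite. For $v\in\Q_\ell^2\smallsetminus\{0\}$, let $\tilde v\in\Q_S^2$ have component $v$ at $\ell$ and $(1,0)$ elsewhere, and put
\[
\Psi(v)=\sum_{m\in\Sigma}(\rho'\Phi)(m\tilde v).
\]
If $v=(r,b)$ with $r\in\Z_\ell^\times$, then only $m=1$ contributes. For $X$ large, the definitions of $\Phi_B$ and $\nu_x$ then give
\begin{equation}\label{eqn: Psi}
\Psi(r,b)-\Psi(1,0)\equiv\psi(rb)\pmod\Z\qquad(r\in\Z_\ell^\times,\ b\in y\Z_\ell).
\end{equation}

Apply Lemma \ref{lem: Siegel}(2) to $\Phi'$ at a point whose $\ell$-component is $-sy$ and whose other components are very large. The terms of $\partial$ in which a large component is retained vanish. This is because, on the support of $\Phi'$, the coordinate $r_{\ell'}$ is a unit and $b_{\ell'}$ is bounded for each $\ell'\ne\ell$. We are left with
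\[
\bigl((\omega\rho_1-\rho_2)\Psi\bigr)(1,-sy)-\bigl((\omega\rho_1-\rho_2)\Psi\bigr)(1,0)\in\Z .
\]
Now $(1,-sy)\omega=(s,y)$, and $(1,0)\omega=(0,y)$ is fixed by $u(\Q_\ell)$. So the left side equals
\[
\bigl[\Psi(s,(1-s)y)-\Psi(s,0)\bigr]-\bigl[\Psi(1,(1-s)y)-\Psi(1,0)\bigr]+\bigl[\Psi(1,y)-\Psi(1,sy)\bigr].
\]
By \eqref{eqn: Psi} and $\psi(0)=0$, this proves \eqref{eqn: Steinberg}.
\end{proof}

The manipulations in the next proof are familiar from the theory of Steinberg symbols.

\begin{proposition}\label{prop: regular}
If $x$ is admissible and fixed by $\Gal(\Q^\ab/K)$, then $e^*x$ is regular.
\end{proposition}
\begin{proof}
We can change one coordinate at a time, so let $\psi$ be as above. By \eqref{eqn: equivariance}, it is invariant under an open subgroup of $\Z_\ell^\times$ containing all $e$th powers. This subgroup is $\Z_\ell^\times$ if $\ell$ is unramified in $K$.

Let $\Omega=\{y\in\Q_\ell:\val_\ell(y)\le-n_\ell\}$. It suffices to show that
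\begin{equation}\label{eqn: far}
e^*\bigl(\psi(sy)-\psi(y)\bigr)=0\qquad(s\in\Z_\ell^\times,\ y\in\Omega).
\end{equation}
Indeed, if $s\ne1$ lies in $1+Nz\Z_\ell$, then $y=z/(1-s)$ lies in $\Omega$, and $\psi(sz)-\psi(z)=\psi(sy)-\psi(y)$ by \eqref{eqn: Steinberg}.

We restrict $\psi$ to $\Omega$. For $a\in\Q_\ell$ with $\val_\ell(a)\le0$, define operators on the functions on $\Omega$ by $([a]f)(y)=f(ay)$ and $\br a=[a]-1$. By \eqref{eqn: Steinberg},
\begin{equation}\label{eqn: St2}
\br s\psi\ \text{ is fixed by }\ [1/(1-s)]\qquad(s\in\Z_\ell^\times,\ s\ne1).
\end{equation}
Since $\br{s^{-1}}=-[s^{-1}]\br s$, it is also fixed by $[1/(1-s^{-1})]=[-s][1/(1-s)]$, and hence by $[-s]$.

We compute in the group ring of $\Z_\ell^\times$ modulo the annihilator of $\psi$, and put $\epsilon=[-1]$. We have just shown that $\br s\br{-s}=0$. This can be rewritten in either of the forms
\[
\br s^2=\br s\br{-1},\qquad\br{s^2}=(1+\epsilon)\br s .
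\]
Apply the second form to $s$, $t$ and $st$, and use $\br{st}=\br s+\br t+\br s\br t$. We get $(1+\epsilon)^2\br s\br t=(1+\epsilon)\br s\br t$. As $(1+\epsilon)^2=2(1+\epsilon)$, this means that
\begin{equation}\label{eqn: squares}
\br{s^2}\br t=(1+\epsilon)\br s\br t=0 .
\end{equation}
Consequently $\br s\br t$ depends only on the square classes of $s$ and $t$. We distinguish two cases.
\begin{enumerate}
\item Suppose that $\ell$ is odd. Take a non-residue $t$, solve $t(a^2+b^2)\equiv1\pmod\ell$, and put $s=ta^2$. Neither $a$ nor $b$ is divisible by $\ell$, so $s$ and $1-s$ are both non-square units. By \eqref{eqn: St2}, all the products $\br s\br t$ therefore vanish. Thus $s\mapsto\br s$ is a homomorphism, and $e\br s=\br{s^e}=0$.

\item Suppose that $\ell=2$. We may assume that $2$ ramifies in $K$, so that $4\mid e^*$. By \eqref{eqn: St2}, the functions $\br{-1}\psi$, $\br3\psi$ and $\br5\psi$ are fixed by $[1/2]$, $[-1/2]$ and $[-1/4]$, respectively. Hence $\br t\br{-1}\psi$ is fixed by $\epsilon$ for $t=3$ and $t=5$. But $\epsilon\br{-1}=-\br{-1}$, so $2\br t\br{-1}=0$. Since $3$ and $5$ generate $\Z_2^\times$ topologically, this holds for all $t$. Therefore $2\br s^2=0$, and $4\br s=2\br{s^2}-2\br s^2=2\br{s^2}$. With \eqref{eqn: squares} we get $e^*\br s=\frac{e^*}2\br{s^2}=\br{s^{e^*}}=0$.
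\end{enumerate}
This proves \eqref{eqn: far}.
\end{proof}

\subsection{Regular elements come from units}
If $x$ is admissible, then $\nu_x$ is invariant under translation by $\Z_S$, and it vanishes whenever some $y_\ell$ lies in $\Z_\ell$. Let $\Xi$ be the quotient of
\[
\{y\in\Q_S:-n_\ell-1\le\val_\ell(y_\ell)\le-1\ \text{ for all }\ell\in S\}
\]
by translation by $\Z_S$ and by the relations $y\sim sy$ for $s\in\Z_S^\times\cap(1+Ny\Z_S)$. If $x$ is regular, then $\nu_x$ induces a function on $\Xi$. The group $\Z_S^\times$ permutes $\Xi$, and
\begin{equation}\label{eqn: count}
\#\Xi=\prod_{\ell\in S}\Bigl(1+\sum_{j=1}^{n_\ell}\varphi\bigl(\ell^{\min(j,\,n_\ell-j)}\bigr)\Bigr)=\sum_{m\mid N}\varphi(\gcd(m,N/m))=\dim\cU_N .
\end{equation}

The next lemma is a variant of the lemmas of Atkin--Lehner and Ihara.

\begin{lemma}\label{lem: vanishing}
If $x$ is regular and $\nu_x$ vanishes on $\Xi$, then $x=0$.
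\end{lemma}
\begin{proof}
We keep the notation of Lemma \ref{lem: good primes}. We first show that $n\mid\theta_1(B)$ for every reduced box $B$ with $m(B)\mid N$.

Let $y_\ell$ be the point reached from $B_\ell$ by passing to the marked child repeatedly. Let $y^*_\ell$ be the point reached in the same way from the parent of $B_\ell$. For an unmarked ball $C$, the difference $\one_C(y_\ell)-\one_C(y_\ell^*)$ is $1$ if $C=B_\ell$, and $0$ otherwise. Hence $\theta_1(B)/n$ is congruent modulo $\Z$ to the alternating sum of $\nu_x$ over $\prod_\ell\{y_\ell,y_\ell^*\}$.

Note that $y_\ell-y^*_\ell\in\ell^{-n_\ell-1}\Z_\ell$. If $y_\ell\notin\ell^{-n_\ell-1}\Z_\ell$ for some $\ell$, then $y^*_\ell/y_\ell$ is a unit, and the terms of the sum cancel in pairs by regularity. Otherwise every term is zero by assumption. This proves the claim.

Let $u_\ell=u(\ell^{-n_\ell-1})\in\SL_2(\Q_\ell)$. If $m(B)\nmid N$, then $\pi_B$ is fixed by some $u_\ell$. So Lemma \ref{lem: good primes} and Proposition \ref{prop: injective} give
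\[
\prod_{\ell\in S}(u_\ell-1)\,x=0 .
\]
We remove the factors one at a time. For this it suffices to prove that $z=0$ whenever $z\in\cX_S$ is fixed by $u_\ell$ and $\ov u(N\Z_\ell)$, and $\kappa(z)\in\Lambda_S\otimes\Q/\Z$.

The stabilizer of such a $z$ in $\SL_2(\Q_\ell)$ contains $u(t)\ov u(-1/t)u(t)=\mat0t{-1/t}0$ for $t=\ell^{-n_\ell}$ and $t=\ell^{-n_\ell-1}$. Hence it contains $\mat\ell00{1/\ell}$, and then all of $u(\Q_\ell)$. If $z\ne0$, then by Proposition \ref{prop: injective} we can write $\kappa(z)=(1+\alpha q^r+\cdots)\otimes\frac1n$ with $\alpha/n$ not integral. Invariance under $u(\Q_\ell)$ shows that $(\zeta-1)\alpha/n$ is integral for every root of unity $\zeta$ of $\ell$-power order. This is absurd, as the valuations of $\zeta-1$ tend to $0$.
\end{proof}

\begin{proposition}\label{prop: units}
\begin{enumerate}
\item For $g\in\cU_N$ and $s\in\Z_S^\times\cap(1+Ny\Z_S)$, we have $\nu_g(sy)=\nu_g(y)$. The map $g\mapsto\nu_g$ is an isomorphism $\cU_N\simeq\Q^\Xi$.
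\item If $x$ is regular and fixed by $\Gal(\Q^\ab/K)$, then $x=\ov g$ for some $g\in\cU_N$ fixed by $\Gal(\Q^\ab/K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume that $g\in\cM$. For every $S$-number $n$, the element $g\otimes\frac1n$ is admissible and fixed by $\Gal(\Q^\ab/\Q(\mu_N))$. By Proposition \ref{prop: regular} for the field $\Q(\mu_N)$, a fixed multiple of the integer $\nu_g(sy)-\nu_g(y)$ is divisible by every such $n$. So this integer is $0$.

If $\nu_g$ vanishes on $\Xi$, then $g\otimes\frac1n=0$ for every $S$-number $n$ by Lemma \ref{lem: vanishing}. Then $U(g)$ is an $n$th power for all such $n$, so $U(g)=1$ and $g$ is trivial. Thus the map is injective, and it is bijective by \eqref{eqn: count}.

(2) By \eqref{eqn: equivariance}, the function $\nu_x:\Xi\to\Q/\Z$ is constant on the orbits of $\Gal(\Q^\ab/K)$. Lift it to a $\Q$-valued function with the same property. By (1), the lift is $\nu_g$ for some $g\in\cU_N$ fixed by $\Gal(\Q^\ab/K)$. Multiplying $g$ by a suitable integer congruent to $1$ modulo the order of $x$, we may assume that $\ov g$ is annihilated by an $S$-number. Then $x-\ov g$ is regular, and it is $0$ by Lemma \ref{lem: vanishing}.
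\end{proof}

\subsection{Proof of Theorem \ref{thm: abelian}}
Let $P=[D]\in J_0(N)(K)$ have order $n$, with $D$ rational over $K$ and $nD=\dv f$. Enlarge $S$ so that $n$ is an $S$-number. By Propositions \ref{prop: regular} and \ref{prop: units}, we have
\begin{equation}\label{eqn: fgh}
\frac{e^*}n\,f=g+h\quad\text{in }\cM\otimes\Q,
\end{equation}
where $g\in\cU_N$ is fixed by $\Gal(\Q^\ab/K)$ and $h\in\cM$. Moving a power of $\eta$ from $h$ to $g$, we may assume that $h\in\cF^\times$ and that $g$ is a rational multiple of a modular unit on $X_0(N)$.

The class of $h$ in $\cM$ is fixed by $\Gamma_0(N)$ and by $\Gal(\Q^\ab/K)$. We normalize $h$ to have leading coefficient $1$. Then its coefficients lie in $K$, and it transforms by a continuous character $\xi$ of the closure $\widehat\Gamma$ of $\Gamma_0(N)$ in $\SL_2(\widehat\Z)$. The diagonal matrices commute with the $\sigma_a$, so $\xi$ maps them to roots of unity in $K$. Hence the character $\xi_1=\xi^{w/2}$ of $h_1:=h^{w/2}$ maps them to $\pm1$.

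We claim that $\sigma_ah_1$ also has character $\xi_1$, for every $a\in\widehat\Z^\times$. Its character is $\gamma\mapsto\xi_1(\gamma')^a$, where $\gamma'$ is the conjugate of $\gamma$ by $\mat100a^{\pm1}$. The group $\widehat\Gamma$ is topologically generated by the diagonal matrices, $u(1)$ and $\ov u(N)$. The claim is clear on the diagonal matrices. Let $\gamma$ be $u(1)$ or $\ov u(N)$. Then $\gamma'=\gamma^{a^{\pm1}}$, so $\xi_1(\gamma')^a$ is $\xi_1(\gamma)$ or $\xi_1(\gamma)^{a^2}$. These are equal, because $\gamma^{a^2}$ is conjugate to $\gamma$ in $\widehat\Gamma$. This proves the claim, and it also shows that $\xi_1^{24}=1$.

By Galois descent, the $\xi_1$-eigenspace of $\cF$ contains a function $h_2\ne0$ with rational coefficients. Then $F:=h_1/h_2\in K(X_0(N))$ and $h_2^{24}\in\Q(X_0(N))$. Taking divisors on $X_0(N)$ in \eqref{eqn: fgh}, we obtain
\[
\frac{e^*w}2\,D-\dv F=\frac w2\dv g+\frac1{24}\dv(h_2^{24}).
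\]
Let $D_2$ be the non-cuspidal part of the last term. It is rational over $\Q$, and it has integer coefficients because the left side does. Put $P_2=[D_2-\deg(D_2)(\infty)]\in J_0(N)(\Q)$. Then $24P_2\in\scC(N)$, so $P_2$ is torsion, and $P_2\in\scC(N)$ by Theorem \ref{thm: Q}. Finally,
\[
\frac{e^*w}2D-\dv F-D_2+\deg(D_2)(\infty)
\]
is a $K$-rational divisor supported on the cusps. Therefore $\frac{e^*w}2P-P_2\in\scC(N)_K$, and the theorem follows. \qed

\section{Non-cuspidal torsion points}\label{sec: lower}
\begin{theorem}\label{thm: lower}
Let $K$ be any number field.
\begin{enumerate}
\item For some $N$, there is a point of $J_0(N)(K)_\tor$ whose order modulo $\scC_N$ is divisible by $w/2$.
\item For some $N$, there is a point of $J_0(N)(K)_\tor$ whose order modulo $\scC_N$ is $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is well known. Let $N\equiv1\pmod{12w}$ be a prime. The Shimura subgroup of $J_0(N)$ is isomorphic to $\mu_{(N-1)/12}$ \cite[Ch.~II, \S11]{M77}, so it has a $K$-rational point of order $w$. It meets $\scC_N$ in at most two points, since $\scC_N\subseteq J_0(N)(\Q)$.

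For (2), we may assume that $K=K_0$ and $e>1$. Choose a character $\lambda:\widehat\Z^\times\to\Q/\Z$ of order $e$ which is trivial on $\Gal(\Q^\ab/K)$. Let $c$ be its conductor, and write $\lambda=\sum_{\ell\mid c}\lambda_\ell$ with $\lambda_\ell$ a character of $\Z_\ell^\times$. Choose a prime $\ell_0\equiv-1\pmod{8c}$. Then every prime divisor of $c$ is a square modulo $\ell_0$, while $-1$ is not. Let $M=c\ell_0$, and let $S$ be the set of prime divisors of $M$.

\smallskip\noindent\textit{Step 1: an invariant element of $\cX$.}
For $\ell\in S$, let $\delta_\ell$ and $\beta_\ell$ be the characteristic functions of $\Z_\ell^2\smallsetminus\ell\Z_\ell^2$ and $\ell\Z_\ell\times\Z_\ell^\times$, respectively. For $\ell\mid c$, let
\[
L_\ell(r,b)=\begin{cases}-\lambda_\ell(r)&\text{if }(r,b)\in\Z_\ell^\times\times\Z_\ell,\\ \phantom-\lambda_\ell(b)&\text{if }(r,b)\in\ell\Z_\ell\times\Z_\ell^\times,\\ \phantom-0&\text{otherwise.}\end{cases}
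\]
For $t,t'\in\Z_\ell^\times$, we have
\begin{equation}\label{eqn: L}
L_\ell(tr,t'b)=\bigl(L_\ell-\lambda_\ell(t)\,\delta_\ell+\lambda_\ell(tt')\,\beta_\ell\bigr)(r,b).
\end{equation}
Let $\beta^+$ be the characteristic function of $\ell_0\Z_{\ell_0}\times(\Z_{\ell_0}^\times)^2$, where $(\Z_{\ell_0}^\times)^2$ is the group of square units. We define two elements of $\cS\otimes\Q/\Z$:
\[
\Phi_0=\sum_{\ell\mid c}L_\ell\otimes\bigotimes_{\ell'\ne\ell}\beta_{\ell'},\qquad
\Phi=\Phi_0+\sum_{\ell\mid c}\lambda_\ell(-1)\;\delta_\ell\otimes\beta^+\otimes\bigotimes_{\ell'\ne\ell,\ell_0}\beta_{\ell'} .
\]
The function $\Phi$ is even. This follows from \eqref{eqn: L}, since $\beta^+(v)+\beta^+(-v)=\beta_{\ell_0}(v)$ and $2\lambda_\ell(-1)=0$. We may regard $\Phi$ as a function on $(\Z/M\Z)^2$ with values in $\frac1e\Z/\Z$, and $v\ne-v$ on its support. Summing over the support modulo $\pm1$, we put
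\[
x:=\sum_vg_{v/M}\otimes\Phi(v)\in\cX_S .
\]
This element has weight zero, is annihilated by $e$, and is fixed by $\Gamma(M)$. It is the element attached by Lemma \ref{lem: Siegel}(3) to an even lift of $\Phi$ with the same support, so $\kappa(x)=\pi(\Phi)$.

Suppose that $\Phi'$ is a function at the primes other than $\ell$ which is invariant under the scalar $\ell$. Then $\delta_\ell\otimes\Phi'=\Phi''(v)-\Phi''(v/\ell)$ with $\Phi''=\one_{\Z_\ell^2}\otimes\Phi'$. So $\pi(\delta_\ell\otimes\Phi')$ is trivial by Lemma \ref{lem: Siegel}(1). Together with \eqref{eqn: L}, this shows that $\Phi(tr,t'b)$ has image $\pi(\Phi_0)$ under $\pi$ whenever $t,t'\in\Z_S^\times$ and $\lambda(tt')=0$.

By Lemma \ref{lem: Siegel} and Proposition \ref{prop: injective}, the element $x$ is therefore fixed by the diagonal matrices of $\SL_2(\Z_S)$ and by $\Gal(\Q^\ab/K)$. Hence $V_Mx$ is fixed by $\Gamma_0(M^2)$ and by $\Gal(\Q^\ab/K)$.

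Next, let $y\in\Q_S$ with $\val_\ell(y_\ell)<0$ for all $\ell$, and let $m$ be the $S$-number with $my\in\Z_S^\times$. Lemma \ref{lem: Siegel}(2), applied to $\Phi_0$, gives
\[
\nu_x(y)=\sum_{\ell\mid c}\Bigl(\lambda_\ell(my_\ell)+\lambda_\ell\bigl(m\,\ell^{-\val_\ell(m)}\bigr)\Bigr).
\]
In particular,
\begin{equation}\label{eqn: lambda}
\nu_x(sy)-\nu_x(y)=\lambda(s)\qquad(s\in\Z_S^\times).
\end{equation}

\smallskip\noindent\textit{Step 2: descent to a torsion point.}
Let $N_1=36M^2$ and $G_1=\Gal(\cF/K(X_0(N_1)))$. Write $V_Mx=F_1\otimes\frac1e$, where $F_1\in\cF$ has no zeros or poles on $\cH$. By Step 1, for $\gamma\in G_1$ we have
\[
F_1^\gamma=c_\gamma F_1R_\gamma^e
\]
with $c_\gamma$ constant and $R_\gamma\in\cF^\times$. We choose $R_\gamma$ to depend only on $F_1^\gamma$. Then $\gamma\mapsto R_\gamma$ is a cocycle up to constants, and it takes finitely many values.

Let $M'$ be a multiple of $N_1$ such that $\cF_{M'}$ contains $F_1$ and all the $R_\gamma$. Take a prime $\ell_1\equiv1\pmod{M'}$ and put $N=N_1\ell_1$. On $\cF_{M'}$, the operator $V_{\ell_1}$ commutes with $G_2:=\Gal(\cF/K(X_0(N)))$. Indeed, it commutes with the $\sigma_a$, and conjugation by $\mat{\ell_1}001$ does not change an element of $\Gamma_0(N)$ modulo $M'$.

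Put $F_2=F_1/V_{\ell_1}F_1$ and $R'_\gamma=R_\gamma/V_{\ell_1}R_\gamma$. All the constants cancel, so $R'$ is a cocycle on $G_2$ and $F_2^\gamma=F_2\,(R'_\gamma)^e$. By Hilbert's Theorem 90, there is $R\in\cF^\times$ with $R'_\gamma=R^\gamma/R$. Then $f:=F_2/R^e$ lies in $K(X_0(N))$.

Since $\Gamma_0(N)$ has no elliptic points, the non-cuspidal part of $\dv f$ is $eD$ for a $K$-rational divisor $D$. Let $P=[D-\deg(D)(\infty)]\in J_0(N)(K)$. Then $eP\in\scC_N$, so $P$ is torsion.

\smallskip\noindent\textit{Step 3: the order of $P$.}
Suppose that $kP\in\scC_N$. Then $f^k$ is a modular unit on $X_0(N)$ times an $e$th power. So if $x'=f\otimes\frac1e=(1-V_{\ell_1})V_Mx$, then $kx'=\ov g$ for some $g\in\cU_N$.

Let $S'\supset S$ be the set of prime divisors of $N$, and write $\nu'$ for the function $\nu$ relative to $S'$. For $y\in\Q_S$, let $\tilde y\in\Q_{S'}$ have component $1/\ell$ at each $\ell\in S'\smallsetminus S$. Let $U\in\Lambda_S$ have integral exponents. A factor $1-\zeta q^r$ of $U$ contributes to $\nu'_U(\tilde y)$ only if $r$ is an $S$-number, and then it contributes $(-1)^{\#(S'\smallsetminus S)}$ times its contribution to $\nu_U(y)$. Likewise $\nu'_{V_{\ell_1}U}(\tilde y)=0$. Hence $\nu'_{x'}(\tilde y)=\pm\nu_x(My)$, with a sign independent of $y$.

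Now take all the $\val_\ell(y_\ell)$ very negative. Comparing \eqref{eqn: lambda} with Proposition \ref{prop: units}(1), we find that $k\lambda=0$. Thus $e\mid k$, as desired.
\end{proof}

\section{Galois orbits of torsion points}\label{sec: orbits}
Now $K$ is an arbitrary number field. We put
\[
G=\Gal(\ov\Q/\Q),\qquad H=\Gal(\ov\Q/K),\qquad G'=\Gal(\ov\Q/\Q^\ab),
\]
so that $[G':G'\cap H]=d_1$. Let $\chi$ be the cyclotomic character, and let $\chi_m$ be its reduction modulo $m$. Let $\T\subset\mathrm{End}(J_0(N))$ be generated by the $T_\ell$ with $\ell\nmid N$. It preserves $\scC(N)_K$. By the Eichler--Shimura relation and Chebotarev's theorem (as in \cite{BLR91}), for every $g\in G$ and every $n$,
\begin{equation}\label{eqn: CH}
g+\chi(g)g^{-1}\ \text{ acts on $J_0(N)[n]$ as an element of }\T .
\end{equation}

Let $\fm\subset\T$ be a maximal ideal of residue characteristic $p$. Attached to it is a semisimple representation $\rho_\fm:G\to\GL_2(\ov\F_p)$ of determinant $\chi_p$, defined up to automorphisms of $\ov\F_p$. Over $\ov\F_p$, every Jordan--H\"older constituent of $J_0(N)[\fm^\infty]$ is a constituent of such a $\rho_\fm$ (cf.\ \cite[Ch.~II, Prop.~14.2]{M77}). We call $\fm$ \textit{Eisenstein} if $\rho_\fm$ is reducible. We shall use two consequences.
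\begin{itemize}
\item If $\fm$ is Eisenstein, then $G'$ acts on $J_0(N)[\fm^\infty]$ through a pro-$p$ group.
\item If $\fm$ is not Eisenstein, then $\ker\rho_\fm$ acts through a pro-$p$ group. If moreover $P\in J_0(N)(K)[\fm^\infty]$ is non-zero, then $\rho_\fm$ has a non-zero vector fixed by $H$, namely the image of $P$ in a simple quotient of $\Z[G]P\otimes\ov\F_p$.
\end{itemize}

\begin{lemma}\label{lem: Galois}
Suppose that $K$ is Galois over $\Q$. Then for every $g\in G$, the operator $wg$ acts on $J_0(N)(K)_\tor$ as an element of $\T$. Moreover, $w\cdot J_0(N)(K)_\tor\subseteq J_0(N)(K_0)$.
\end{lemma}
\begin{proof}
For $h\in H$, apply \eqref{eqn: CH} to $hg^{-1}$ and to $g^{-1}$, and subtract. We see that $(\chi(h)-1)g$ acts on $J_0(N)(K)_\tor$ as an element of $\T$. The numbers $\chi(h)-1$ generate the ideal $w\widehat\Z$, which gives the first assertion. As $\T$ commutes with $G$, we get $gg'(wP)=g'g(wP)$ for all $g,g'\in G$ and $P\in J_0(N)(K)_\tor$. This gives the second.
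\end{proof}

For $P\in J_0(N)(K)[p^\infty]$, let $W(P)$ be the least positive integer such that
\[
W(P)\cdot gP\in\T P\qquad\text{for all }g\in G .
\]
It is a power of $p$.

\begin{lemma}\label{lem: order}
Let $P\in J_0(N)(K)[p^\infty]$.
\begin{enumerate}
\item The order of $P$ modulo $\scC(N)_K$ divides both $ew^2\,W(P)$ and $e\,d_1\,\lcm(w,W(P))$.
\item There is $g\in G$ such that every $h\in H$ fixing $gP$ satisfies $\chi(h)\equiv1\pmod{W(P)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K_1\supseteq K_0$ be the largest subfield of $K$ which is Galois over $\Q$. All conjugates of $W(P)P$ lie in $\T P\subseteq J_0(N)(K)$, so $W(P)P$ is defined over $K_1$. By Lemma \ref{lem: Galois}, the point $wW(P)P$ is defined over $K_0$. By Theorem \ref{thm: abelian}, the integer $ew$ annihilates $J_0(N)(K_0)_\tor$ modulo $\scC(N)_K$. This gives the first bound.

For the second, put $m=\lcm(w,W(P))$ and $P_1=\Tr_{K/K_1}P$. Since $mP$ is defined over $K_1$, we have $mP_1=[K:K_1]\,mP$. Since $mP_1$ is defined over $K_0$ by Lemma \ref{lem: Galois}, we have $m\Tr_{K_1/K_0}P_1=[K_1:K_0]\,mP_1$. Therefore
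\[
e\,d_1m\,P=em\cdot\Tr_{K/K_0}P\in\scC(N)_K .
\]

(2) Choose $g$ such that $gP$ has order $W(P)$ modulo $\T P$. If $h\in H$ fixes $gP$, then \eqref{eqn: CH} for $hg$ and for $g$ gives
\[
gP+\chi(h)\chi(g)g^{-1}P\in\T P\quad\text{and}\quad gP+\chi(g)g^{-1}P\in\T P .
\]
Eliminating $g^{-1}P$, we get $(\chi(h)-1)gP\in\T P$.
\end{proof}

\begin{proposition}\label{prop: orbits}
For each $p$ in a finite set of primes, let $N_p$ be a level, let $\fm_p$ be a maximal ideal of that level of residue characteristic $p$, and let $P_p\in J_0(N_p)(K)[\fm_p^\infty]$ be non-zero. Put $W=\lcm\bigl(w,\prod_pW(P_p)\bigr)$. Then $\varphi(W)\le d$.
\end{proposition}
\begin{proof}
The index of $\chi_W(H)$ in $(\Z/W\Z)^\times$ is at most $d_0$. So it suffices to prove that $\#\chi_W(H)\le d_1$.

Let $Z$ be a normal subgroup of $G$, and let $v$ be a point of a $G$-set which is fixed by $H$. For $g\in G$ and $h\in H\cap Z$ we have $hgv=g\,(g^{-1}hgh^{-1})\,v$, and the commutator lies in $G'\cap Z$. Hence the sizes of the orbits satisfy
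\begin{equation}\label{eqn: commutator}
\#\bigl((H\cap Z)\,gv\bigr)\le\#\bigl((G'\cap Z)\,v\bigr).
\end{equation}

Let $\rho_1,\dots,\rho_s$ be the representations attached to the non-Eisenstein $\fm_p$, and let $v_i\ne0$ be a vector of $\rho_i$ fixed by $H$. Put
\[
Z_0=G,\qquad Z_i=Z_{i-1}\cap\ker\rho_i,\qquad a_i=[G'\cap Z_i:G'\cap Z_i\cap H].
\]
Thus $a_0=d_1$. The stabilizer of $v_i$ in $G'\cap Z_{i-1}$ contains both $G'\cap Z_i$ and $G'\cap Z_{i-1}\cap H$. So the orbit of $v_i$ under this group has at most $a_{i-1}/a_i$ elements.

As $\rho_i$ is irreducible, there is $g$ such that $v_i$ and $gv_i$ form a basis. An element of $H$ fixing $gv_i$ then lies in $\ker\rho_i$. By \eqref{eqn: commutator}, we get $[H\cap Z_{i-1}:H\cap Z_i]\le a_{i-1}/a_i$. Writing $Z=Z_s$, we conclude that
\begin{equation}\label{eqn: first half}
[H:H\cap Z]\le d_1/a_s .
\end{equation}

For every $p$, the group $G'\cap Z$ acts on $J_0(N_p)[\fm_p^\infty]$ through a pro-$p$ group. So the size $b_p$ of the orbit of $P_p$ under this group is a power of $p$ dividing $a_s$. By Lemma \ref{lem: order}(2) and \eqref{eqn: commutator}, we have $\#\chi_{W(P_p)}(H\cap Z)\le b_p$. Since $\chi_w(H)$ is trivial and the $b_p$ are pairwise coprime,
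\[
\#\chi_W(H\cap Z)\le\prod_pb_p\le a_s .
\]
Together with \eqref{eqn: first half}, this proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}
Lemma \ref{lem: order} and Proposition \ref{prop: orbits} already give $E(K)\ll d^2\log\log d$. To remove the last factor we use a sieve. All implied constants in this section are absolute.

\begin{lemma}\label{lem: sieve}
Let $Q$ and $\Pi$ be finite sets of primes with $2\in Q$, and put $k=\#Q+1$. Suppose that every prime $\ell\notin Q$ divides $p-1$ for at most one $p\in\Pi\smallsetminus Q$. Then $\prod_{p\in\Pi}\frac p{p-1}\ll k^2$.
\end{lemma}
\begin{proof}
The primes in $Q$ contribute at most $\frac21\cdot\frac32\cdots\frac k{k-1}=k$. By Mertens' theorem, the primes below $\exp(k)$ contribute $O(k)$.

Let $X\ge\exp(k)$, and consider the primes $p\le X$ in $\Pi\smallsetminus Q$. With at most $2\sqrt X$ exceptions, they avoid the class $0$ modulo every prime $\ell\le\sqrt X$, and also the class $1$ if $\ell\notin Q$. By Brun's sieve \cite[Th.~2.2]{HR74}, their number is
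\[
\ll\sqrt X+X\prod_{\ell\le\sqrt X}\Bigl(1-\frac1\ell\Bigr)^2\prod_{\ell\in Q}\frac\ell{\ell-1}\ll\frac{kX}{(\log X)^2}.
\]
By partial summation, the sum of $1/p$ over the primes $p>\exp(k)$ in $\Pi\smallsetminus Q$ is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The group $J_0(N)(K)_\tor/\scC(N)_K$ is a finite $\T$-module. So the exponent of its $p$-primary part is attained by the class of a point $P\in J_0(N)(K)[\fm^\infty]$, for some $\fm$ containing $p$. By Lemma \ref{lem: order}(1) and Proposition \ref{prop: orbits}, this exponent divides $dm$ for an integer $m$ with $\varphi(m)\le d$. It is therefore bounded independently of $N$, and it is $1$ if $p>d+1$. This proves (1) and the existence of $E(K)$.

Next we prove the bound in (2). For each prime $p\mid E(K)$, choose $P_p\in J_0(N_p)(K)[\fm_p^\infty]$ whose order modulo $\scC(N_p)_K$ is the $p$-part of $E(K)$. Let $W$ be as in Proposition \ref{prop: orbits}. Write $d_1=d'd''$, where $d''$ is the largest divisor of $d_1$ prime to $w$, and put
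\[
\Delta:=\frac d{e\,d'}=\frac{d_0}e\cdot d''\in\Z .
\]
We use the first bound of Lemma \ref{lem: order}(1) when $p\nmid w$, and the second when $p\mid w$. This shows that $E(K)$ divides $e\,d'\,W$. Since $\varphi(W)\le d$, we obtain
\begin{equation}\label{eqn: final}
E(K)\le\frac{d^2}\Delta\prod_{p\mid W}\frac p{p-1}.
\end{equation}

Let $Q$ be the set of prime divisors of $6w\Delta$. It contains every prime dividing $d_1$ or $d_0/e$. If $w$ has $r$ odd prime divisors, then $\Gal(K_0/\Q)$ has $2$-rank at least $r$, so $2^{r-1}\le d_0/e\le\Delta$. Hence $\#Q\ll1+\log\Delta$. We claim that Lemma \ref{lem: sieve} applies to the set $\Pi$ of prime divisors of $W$. Granting this, the product in \eqref{eqn: final} is $\ll(1+\log\Delta)^2\ll\Delta$, and (2) follows.

Let $p\in\Pi\smallsetminus Q$, so that $W(P_p)>1$ and $p\nmid wd_1$. Suppose that $\fm_p$ is Eisenstein. Then the size of the orbit $G'P_p$ is a power of $p$ dividing $d_1$, so $P_p$ is defined over $K_0$. Lemma \ref{lem: Galois} for $K_0$ then gives $W(P_p)=1$, a contradiction. Hence $\rho:=\rho_{\fm_p}$ is irreducible, and it has a vector $v\ne0$ fixed by $H$.

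Let $\ell\notin Q$ divide $p-1$, and suppose that $\ell$ divides $\#\rho(H)$. The group $\rho(H)$ fixes $v$, so it embeds in the projective image of $\rho$. By Dickson's classification \cite{Di01}, this image is dihedral, or is one of $A_4$, $S_4$, $A_5$, $\mathrm{PSL}_2(\F_{p^j})$ and $\mathrm{PGL}_2(\F_{p^j})$. In each case its commutator subgroup has index at most $4$. As $\ell\ge5$, it follows that $\ell$ divides $\#\rho(G')$. The stabilizer of $v$ in $\rho(G')\subset\SL_2(\ov\F_p)$ is a $p$-group. So $\ell$ divides $\#(G'v)$, which divides $d_1$. This contradicts $\ell\notin Q$.

Thus $\chi_p(H)=\det\rho(H)$ has order prime to $\ell$, and $K_0$ contains the subfield of $\Q(\mu_p)$ of degree $\ell$. As $\ell\nmid d_0/e$, the $\ell$-part of $\Gal(K_0/\Q)$ is cyclic. So this can happen for at most one $p$, which proves the claim.

Finally, let $K=\Q(\mu_\ell)$ with $\ell$ odd. Then $e^*=e=\ell-1$ and $w/2=\ell$. So $E(K)$ divides $\ell(\ell-1)$ by Theorem \ref{thm: abelian}, and it is divisible by $\ell$ and by $\ell-1$ by Theorem \ref{thm: lower}. This proves (3).
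\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Galois}]
Part (2) is Theorem \ref{thm: abelian}. By Lemma \ref{lem: Galois}, the integer $E(K)$ divides $w\,E(K_0)$, and hence $ew^2$. Together with Theorem \ref{thm: lower}, this gives (1).

(3) Here $w=2$ and $K_0$ is unramified at $2$, so $E(K_0)$ divides $e$. In view of (1), it suffices to show that $J_0(N)(K)_\tor$ is defined over $K_0$. For the odd part this is Lemma \ref{lem: Galois}. A group of odd order has no irreducible representation of dimension $2$ over $\ov\F_2$. So $G'$ acts on $J_0(N)(K)[2^\infty]$ through a $2$-group, which must be trivial.

(4) Suppose that $\Gal(K/\Q)$ is perfect and has no quotient $\SL_2(\F_{2^r})$ with $r\ge2$. Then $e=1$ and $w=2$, so $E(K)$ is a power of $2$. By Dickson's classification, the non-trivial perfect finite subgroups of $\GL_2(\ov\F_2)$ are isomorphic to the groups $\SL_2(\F_{2^r})$ with $r\ge2$. Hence $\Gal(K/\Q)$ acts trivially on every constituent of $J_0(N)(K)[2^\infty]$. So it acts on this group through a perfect $2$-group, that is, trivially. Thus $E(K)=1$ by Theorem \ref{thm: Q}.

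Conversely, suppose that $E(K)=1$. Then $e=1$ by (1), so $\Gal(K/\Q)$ is perfect. Assume that there is a surjection $\rho:\Gal(K/\Q)\to\SL_2(\F_{2^r})$ with $r\ge2$. By Serre's conjecture, proved by Khare--Wintenberger \cite{KW09} and Kisin \cite{Ki09}, the representation $\rho$ is a constituent of $H^1(Y_1(N)_{\ov\Q},\ov\F_2)$ for some $N$. We may take $N$ divisible by $36$, so that $Y_1(N)\to Y_0(N)$ is an \'etale Galois covering. Let $\Gamma$ be its group.

Since $\det\rho=1$, the abelian group $\Gamma$ acts unipotently on the generalized Hecke eigenspace attached to $\rho$, and so it has non-zero invariants there. The cokernel of
\[
H^1(Y_0(N)_{\ov\Q},\ov\F_2)\longrightarrow H^1(Y_1(N)_{\ov\Q},\ov\F_2)^\Gamma
\]
embeds in $H^2(\Gamma,\ov\F_2)$, on which $G$ acts trivially. Also, the cusps contribute only constituents of dimension $1$. Hence $\rho=\rho_\fm$ for a maximal ideal $\fm\subset\T$ of level $N$. A simple $G$-submodule of $J_0(N)[\fm]$ is then defined over $K$ but not over $\Q^\ab$. So it is not contained in $\scC_N$, which contradicts $E(K)=1$.
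\end{proof}

\begin{remark}
We end with three points which our method does not settle.

First, we have determined the order of magnitude of the largest $E(K)$ in degree at most $d$, but not the best constant. We know of no field with $E(K)>d(d+1)$.

Second, Theorem \ref{thm: Galois}(1) gives the exact power of an odd prime $p$ in $E(K)$ when $p\nmid w$, but in general only bounds when $p\mid w$. For abelian $K$, the exact power would require the computation of the character $\xi$ in the proof of Theorem \ref{thm: abelian}.

Third, our criterion for a single prime is incomplete at $p=2$. For Galois $K$, the proofs above show that $E(K)$ is even if $e$ is even or $\Gal(K/\Q)$ has a quotient $\SL_2(\F_{2^r})$. The remaining difficulty comes from the non-abelian quotients contained in a Borel subgroup of $\SL_2(\ov\F_2)$, such as $A_4$. To treat them one would have to know which non-split reducible representations embed in $J_0(N)[2]$.
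\end{remark}

\begin{thebibliography}{99}
\bibitem{BLR91} N.~Boston, H.~W.~Lenstra and K.~A.~Ribet, \textit{Quotients of group rings arising from two-dimensional representations}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 323--328.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \textit{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2109.09040.

\bibitem{Di01} L.~E.~Dickson, \textit{Linear groups with an exposition of the Galois field theory}, Teubner, Leipzig, 1901.

\bibitem{Dr73} V.~G.~Drinfeld, \textit{Two theorems on modular curves}, Funct. Anal. Appl. \textbf{7} (1973), 155--156.

\bibitem{HR74} H.~Halberstam and H.-E.~Richert, \textit{Sieve methods}, Academic Press, London, 1974.

\bibitem{KW09} C.~Khare and J.-P.~Wintenberger, \textit{Serre's modularity conjecture (I), (II)}, Invent. Math. \textbf{178} (2009), 485--504 and 505--586.

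\bibitem{Ki09} M.~Kisin, \textit{Modularity of $2$-adic Barsotti--Tate representations}, Invent. Math. \textbf{178} (2009), 587--634.

\bibitem{KL81} D.~S.~Kubert and S.~Lang, \textit{Modular units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem{Le21} E.~Lecouturier, \textit{Higher Eisenstein elements, higher Eichler formulas and rank of Hecke algebras}, Invent. Math. \textbf{223} (2021), 485--595.

\bibitem{Li97} S.~Ling, \textit{On the $\Q$-rational cuspidal subgroup and the component group of $J_0(p^r)$}, Israel J. Math. \textbf{99} (1997), 29--54.

\bibitem{Lo95} D.~J.~Lorenzini, \textit{Torsion points on the modular Jacobian $J_0(N)$}, Compositio Math. \textbf{96} (1995), 149--172.

\bibitem{Lu26} E.~Lupoian, \textit{Torsion subgroups of Jacobians of intermediate modular curves}, preprint (2026), arXiv:2612.18787.

\bibitem{Ma72} Yu.~I.~Manin, \textit{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

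\bibitem{M77} B.~Mazur, \textit{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{Me96} L.~Merel, \textit{L'accouplement de Weil entre le sous-groupe de Shimura et le sous-groupe cuspidal de $J_0(p)$}, J. Reine Angew. Math. \textbf{477} (1996), 71--115.

\bibitem{NNWZZ} F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou, \textit{Rational torsion of modular Jacobians}, preprint (2026), arXiv:2612.16634.

\bibitem{Oh14} M.~Ohta, \textit{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. \textbf{37} (2014), 273--318.

\bibitem{RW22} K.~A.~Ribet and P.~Wake, \textit{Another look at rational torsion of modular Jacobians}, Proc. Natl. Acad. Sci. USA \textbf{119} (2022); arXiv:2206.05321.

\bibitem{Sh71} G.~Shimura, \textit{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

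\bibitem{Yoo} H.~Yoo, \textit{The rational torsion subgroup of $J_0(N)$}, arXiv:2106.01020.
\end{thebibliography}
\end{document}
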